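\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\oc}{{!}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cd}{\mathsf{d}^{\circ}}
\newcommand{\si}{\mathsf{s}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\ax}[1]{\textbf{[#1]}}

\title{From Antiderivatives to Calculus Categories\\ without the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
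A differential category has antiderivatives when a certain natural transformation $\KK:\oc A\to\oc A$ is invertible. Cockett and Lemay proved that every such category is a calculus category: it has an integral transformation which satisfies both fundamental theorems of calculus. Their proof uses the chain rule to invert two further transformations, $\JJ$ and $\JJ+1$, and then verifies the axioms from identities for these inverses.

This paper gives a short proof of the same theorem in which only $\KK$ is inverted and the chain rule is never used. The integral axioms and the second fundamental theorem are proved at one object at a time, without the comultiplication of the comonad. The Poincar\'e condition needs only a section of $\JJ$. The invertibility of $\JJ$ is then recovered as a consequence of the theorem.
\end{abstract}

\section{Introduction}

The fundamental theorems of calculus extend to several variables by integrating along rays. For a $1$-form $f=\sum_i f_i\,\dd x_i$ on $\mathbb{R}^n$, put
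\[ \mathsf{S}[f](x)=\int_0^1\sum_i f_i(tx)\,x_i~\dd t. \]
Then $\mathsf{S}[\dd g]+g(0)=g$ for every smooth function $g$, and $\dd\,\mathsf{S}[f]=f$ whenever $f$ is closed. One can also describe $\mathsf{S}[f]$ without an integral sign: it is the unique smooth $u$ such that
\[ \sum_i x_i\,\partial_i u+u(0)=\sum_i x_i f_i. \]
This equation makes sense in any differential category, in the sense of R.~Blute, R.~Cockett and R.~Seely \cite{BCS06}. The operator applied to $u$ on the left is known as $\KK$.

T.~Ehrhard \cite{Ehr} obtained antiderivatives and a Poincar\'e Lemma by assuming that a related operator, $\JJ=\sum_i x_i\partial_i+1$, is invertible. R.~Cockett and J-S.~Lemay \cite{CL} (see also \cite{CSL,Thesis}) axiomatized integration and the two fundamental theorems, arriving at calculus categories. Their main theorem says that a differential category in which $\KK$ is invertible is a calculus category. Later work on convenient vector spaces \cite{Conv} and on $C^\infty$-rings \cite{CLL} quotes this theorem in order to produce examples.

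The proof in \cite{CL} goes through $\JJ$. A map $\RR$ with $\RR\JJ=1$ is built from $\KK^{-1}$, and a harder calculation with the chain rule shows that $\JJ\RR=1$. The construction is then repeated to invert $\JJ+1$. The second inverse gives a symmetry property of $\JJ^{-1}$, on which both the Rota-Baxter rule and the interchange rule for the integral are made to depend. These steps draw on lists of identities for $\KK$, for the maps $\JJ+n\cdot 1$, and for their inverses.

Here we show that this route can be avoided. The Rota-Baxter rule follows by applying $\KK$ to a product of two integrals and using the Leibniz rule once. The interchange rule follows from the second fundamental theorem and one commutation relation. For the Poincar\'e condition it is enough to cancel $\JJ$, so that only the easy equation $\RR\JJ=1$ is needed. The whole proof consists of Proposition \ref{Eprop}, Lemma \ref{section} and Theorem \ref{main}, together with the comonoid identities (\ref{cd1}) and (\ref{cd2}). It cites no earlier result. The equation $\JJ\RR=1$ turns out to follow from the interchange rule (Corollary \ref{Jinv}), which reverses the original order of deduction.

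Several ingredients are borrowed. The identities of Proposition \ref{Eprop} are in \cite{CL}, and the map $\WW$ and the use of \ax{E.3} for the Poincar\'e Lemma go back to \cite{Ehr}. The map $\RR$, the equation $\RR\JJ=1$, and the one-line proof of the second fundamental theorem are also from \cite{CL}. That paper moreover derives from the same commutation relation an identity equivalent to the interchange rule, its \ax{K$^{-1}$.8}, although its proof of the theorem does not use it. Deducing the Rota-Baxter rule from the Leibniz rule is a standard technique for integro-differential algebras \cite{GRR} and for Lemay's FTC-pairs \cite[Section 2]{Zin}. In those structures the integral is a section of the derivative. That fails for $1$-forms which are not closed, so we apply the technique to the derivation $\sum_i x_i\partial_i$ instead. The contribution of this paper is the shorter route through these ingredients, which removes the chain rule and the inversion of $\JJ$ and $\JJ+1$ from the proof.

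\subsection{Conventions}

Composition is diagrammatic, so $fg$ means $f$ followed by $g$. Monoidal categories are treated as strict, with unit $I$ and symmetry $\sigma$. A category is \emph{additive} if it is enriched in commutative monoids, and in an additive symmetric monoidal category $\otimes$ preserves $+$ and $0$ in each variable. We assume neither negatives nor biproducts, and the comonad need not be monoidal. Labels quoted from \cite{CL} refer to its arXiv version.

\section{Differential Categories and Calculus Categories}

This section recalls the definitions from \cite{BCS06,CL}.

\subsection{Coalgebra Modalities and the Coderiving Transformation}

\begin{definition}
A \textbf{coalgebra modality} on a symmetric monoidal category is a comonad $(\oc,\delta,\varepsilon)$ with natural transformations $\Delta:\oc A\to\oc A\otimes\oc A$ and $e:\oc A\to I$ which make each $\oc A$ a cocommutative comonoid, and such that $\delta\Delta=\Delta(\delta\otimes\delta)$. Its \textbf{coderiving transformation} is
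\[ \cd:=\Delta(1\otimes\varepsilon):\oc A\to\oc A\otimes A. \]
\end{definition}

Both the Leibniz rule and the Rota-Baxter rule involve the two maps
\begin{align*}
\lambda&:=(\Delta\otimes1)(1\otimes\sigma):\oc A\otimes A\to\oc A\otimes A\otimes\oc A,\\
\rho&:=\Delta\otimes1:\oc A\otimes A\to\oc A\otimes\oc A\otimes A.
\end{align*}
The map $\Delta_3:=\Delta(\Delta\otimes1)=\Delta(1\otimes\Delta)$ is invariant under permutations of its outputs. Hence
\begin{gather}
\cd\lambda=\Delta(\cd\otimes1),\qquad \cd\rho=\Delta(1\otimes\cd),\label{cd1}\\
\cd(\cd\otimes1)(1\otimes\sigma)=\cd(\cd\otimes1),\label{cd2}
\end{gather}
since the two sides of these three equations are, respectively, $\Delta_3(1\otimes\varepsilon\otimes1)$, $\Delta_3(1\otimes1\otimes\varepsilon)$ and $\Delta_3(1\otimes\varepsilon\otimes\varepsilon)$.

\subsection{Differential Categories}

\begin{definition}
A \textbf{differential category} is an additive symmetric monoidal category with a coalgebra modality and a natural transformation $\dd:\oc A\otimes A\to\oc A$ satisfying:
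\begin{description}
\item[{[d.1]}] Constant Rule: $\dd e=0$;
\item[{[d.2]}] Leibniz Rule: $\dd\Delta=\lambda(\dd\otimes1)+\rho(1\otimes\dd)$;
\item[{[d.3]}] Linear Rule: $\dd\varepsilon=e\otimes1$;
\item[{[d.4]}] Chain Rule: $\dd\delta=(\Delta\otimes1)(\delta\otimes\dd)\dd$;
\item[{[d.5]}] Interchange Rule: $(1\otimes\sigma)(\dd\otimes1)\dd=(\dd\otimes1)\dd$.
\end{description}
A map $f:C\otimes\oc A\otimes A\to B$ will be called \textbf{closed} if
\[ (1\otimes1\otimes\sigma)(1\otimes\dd\otimes1)f=(1\otimes\dd\otimes1)f. \]
\end{definition}

For intuition, read a map $\oc A\to B$ as a smooth function and a map $\oc A\otimes A\to B$ as a $1$-form. Precomposing with $\dd$ takes the differential of a function, and precomposing with $\oc0$ evaluates it at the origin. Precomposing with $\cd$ sends $\sum_i f_i\,\dd x_i$ to $\sum_i x_if_i$. Axiom \ax{d.5} says that $\dd$ is closed, with $C=I$.

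\subsection{Calculus Categories}

\begin{definition}\label{calcdef}
A \textbf{calculus category} is a differential category with a natural transformation $\si:\oc A\to\oc A\otimes A$ which is an \textbf{integral transformation}, meaning that it satisfies
\begin{description}
\item[{[s.1]}] Integral of Constants: $\si(e\otimes1)=\varepsilon$;
\item[{[s.2]}] Rota-Baxter Rule: $\Delta(\si\otimes\si)=\si\lambda(1\otimes1\otimes\si)+\si\rho(\si\otimes1\otimes1)$;
\item[{[s.3]}] Interchange Rule: $\si(\si\otimes1)(1\otimes\sigma)=\si(\si\otimes1)$;
\end{description}
and which is related to $\dd$ by
\begin{description}
\item[{[c.1]}] Second Fundamental Theorem of Calculus: $\si\dd+\oc0=1$;
\item[{[c.2]}] Poincar\'e Condition: $(1\otimes\dd\si)f=f$ for every closed $f:C\otimes\oc A\otimes A\to B$.
\end{description}
\end{definition}

\section{Antiderivatives}

\subsection{$\LL$, $\KK$ and $\JJ$}

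\begin{definition}
In a differential category, define natural transformations $\oc A\to\oc A$ by
\[ \LL:=\cd\dd,\qquad \KK:=\LL+\oc0,\qquad \JJ:=\LL+1, \]
and put $\WW:=(\cd\otimes1)(1\otimes\sigma)(\dd\otimes1):\oc A\otimes A\to\oc A\otimes A$. The category has \textbf{antiderivatives} if $\KK$ is a natural isomorphism.
\end{definition}

Thus $\LL$ plays the role of the Euler operator $\sum_i x_i\partial_i$. We need the following facts about it.

\begin{proposition}\label{Eprop}
In any differential category:
\begin{enumerate}[{\bf [E.1]}]
\item $(\oc0)\cd=0$ and $\dd(\oc0)=0$, so that $\KK\cd=\LL\cd$, $\dd\KK=\dd\LL$ and $\KK(\oc0)=\oc0$;
\item $\dd\cd=\WW+1$;
\item $(1\otimes\dd\cd)f=(1\otimes\JJ\otimes1)f$ for every closed $f$;
\item $\dd\KK=(\JJ\otimes1)\dd$ and $\KK\cd=\cd(\JJ\otimes1)$;
\item $\KK\otimes1$ commutes with $\dd\cd$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ax{E.1}: By naturality, $(\oc0)\cd=\cd(\oc0\otimes0)=0$ and $\dd(\oc0)=(\oc0\otimes0)\dd=0$. The rest follows from the definition of $\KK$ and $(\oc0)(\oc0)=\oc0$.

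\smallskip\noindent
\ax{E.2}: Postcompose \ax{d.2} with $1\otimes\varepsilon$, and apply \ax{d.3} and the counit law:
\[ \dd\cd=\lambda(\dd\otimes\varepsilon)+\rho(1\otimes e\otimes1)=\WW+1. \]

\noindent
\ax{E.3}: Precomposing the definition of closedness with $1\otimes\cd\otimes1$ gives $(1\otimes\WW)f=(1\otimes\LL\otimes1)f$. Add $f$ to both sides and use \ax{E.2}.

\smallskip\noindent
\ax{E.4}: Since $\dd$ is closed, \ax{E.1} and \ax{E.3} give $\dd\KK=\dd\cd\dd=(\JJ\otimes1)\dd$. By (\ref{cd2}) we have $\cd\WW=\cd(\LL\otimes1)$, so \ax{E.1} and \ax{E.2} give $\KK\cd=\cd(\WW+1)=\cd(\JJ\otimes1)$.

\smallskip\noindent
\ax{E.5}: The two halves of \ax{E.4} give
\[ (\KK\otimes1)\WW=(\cd\otimes1)(\JJ\otimes\sigma)(\dd\otimes1)=\WW(\KK\otimes1). \]
Add $\KK\otimes1$ to both sides and use \ax{E.2}.
\end{proof}

The next lemma is the only place where $\delta$ enters the proof of the theorem. Classically, it amounts to adjoining a variable $t$, observing that $\KK$ sends $t\,g(x)$ to $t\,(\JJ g)(x)$, and setting $t=1$.

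\begin{lemma}\label{section}
In a differential category with antiderivatives there is a map $\RR:\oc A\to\oc A$ with $\RR\JJ=1$.
\end{lemma}

\begin{proof}
Let $\pp:=\cd_{\oc A}(\oc\varepsilon\otimes e):\oc\oc A\to\oc A$. Since $\delta$ preserves $\Delta$ and $\delta\varepsilon=1$, we have $\delta\cd=\Delta(\delta\otimes1)$. Using this with $\delta(\oc\varepsilon)=1$, and then \ax{E.4} with the naturality of $\JJ$, we get
\begin{equation}\label{peq}
\delta\pp=\Delta(1\otimes e)=1,\qquad \KK_{\oc A}\,\pp=\cd\big(\JJ_{\oc A}(\oc\varepsilon)\otimes e\big)=\pp\,\JJ_A.
\end{equation}
So $\RR:=\delta\KK_{\oc A}^{-1}\pp$ satisfies $\RR\JJ=\delta\KK^{-1}\KK\pp=1$.
\end{proof}

\subsection{From Antiderivatives to Calculus Categories}

\begin{theorem}[Cockett and Lemay]\label{main}
Every differential category with antiderivatives is a calculus category, with integral transformation $\si:=\KK^{-1}\cd$.
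\end{theorem}

\begin{proof}
As a composite of natural transformations, $\si$ is natural. In particular $(\oc0)\si=\si(\oc0\otimes0)=0$, and so
\begin{equation}\label{euler}
\LL\si=\KK\si=\cd.
\end{equation}

\noindent
\ax{c.1}: By (\ref{euler}) and \ax{E.1}, $\KK(\si\dd+\oc0)=\cd\dd+\oc0=\KK$. Now cancel $\KK$.

\medskip\noindent
\ax{s.1}: By \ax{c.1}, \ax{d.3} and the naturality of $\varepsilon$,
\[ \varepsilon=\si\dd\varepsilon+(\oc0)\varepsilon=\si(e\otimes1)+\varepsilon0=\si(e\otimes1). \]

\noindent
\ax{s.2}: The naturality of $\Delta$ gives $(\oc0)\Delta(\si\otimes\si)=\Delta\big((\oc0)\si\otimes(\oc0)\si\big)=0$. Therefore
\begin{align*}
\KK\Delta(\si\otimes\si)&=\cd\dd\Delta(\si\otimes\si)\\
&=\Delta(\LL\si\otimes\si)+\Delta(\si\otimes\LL\si)&&\text{by \ax{d.2} and (\ref{cd1})}\\
&=\Delta(\cd\otimes\si)+\Delta(\si\otimes\cd)&&\text{by (\ref{euler})}\\
&=\cd\lambda(1\otimes1\otimes\si)+\cd\rho(\si\otimes1\otimes1)&&\text{by (\ref{cd1}).}
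\end{align*}
Precomposing with $\KK^{-1}$ gives \ax{s.2}.

\medskip\noindent
\ax{s.3}: By \ax{c.1} and \ax{E.1}, $\cd=\si\dd\cd$, and so $\si=\KK^{-1}\si\dd\cd$. By \ax{E.5}, $\KK^{-1}\otimes1$ commutes with $\dd\cd$. Hence
\[ \si(\si\otimes1)=\KK^{-1}\si\,\dd\cd(\KK^{-1}\otimes1)(\cd\otimes1)=\KK^{-1}\si(\KK^{-1}\otimes1)\dd\;\cd(\cd\otimes1). \]
The last expression ends in $\cd(\cd\otimes1)$, so by (\ref{cd2}) it is unchanged by postcomposition with $1\otimes\sigma$.

\medskip\noindent
\ax{c.2}: By \ax{E.4} and (\ref{euler}), $(\JJ\otimes1)\dd\si=\dd\KK\si=\dd\cd$. If $f$ is closed, then \ax{E.3} gives
\[ (1\otimes\JJ\otimes1)(1\otimes\dd\si)f=(1\otimes\dd\cd)f=(1\otimes\JJ\otimes1)f. \]
Precomposing with $1\otimes\RR\otimes1$, where $\RR$ is the map of Lemma \ref{section}, leaves $(1\otimes\dd\si)f=f$.
\end{proof}

\subsection{Recovering $\JJ^{-1}$}

The proof of the theorem is now complete. In \cite{CL} the integral is also identified with Ehrhard's, $\cd(\JJ^{-1}\otimes1)$. This too can be had without the chain rule.

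\begin{corollary}\label{Jinv}
In a differential category with antiderivatives, $\JJ$ is invertible with inverse $\RR$, and $\si=\cd(\JJ^{-1}\otimes1)$.
\end{corollary}

\begin{proof}
Note that $\RR=\delta\si_{\oc A}(\oc\varepsilon\otimes e)$, which is natural in $A$. Precomposing \ax{s.3} at the object $\oc A$ with $\delta\KK$ shows that
\[ \delta\cd(\si\otimes1)=\Delta(\delta\si\otimes1):\oc A\to\oc\oc A\otimes\oc A\otimes\oc A \]
is symmetric in its last two outputs. Its composites with $\oc\varepsilon\otimes\varepsilon\otimes e$ and with $\oc\varepsilon\otimes e\otimes\varepsilon$ therefore agree. The first is $\delta\si(\oc\varepsilon\otimes\varepsilon)=\delta(\oc\varepsilon)\si=\si$, and the second is $\Delta(\RR\otimes\varepsilon)$. Thus $\si=\cd(\RR\otimes1)$.

Using this equation at $\oc A$, and the naturality of $\RR$, we get
\[ \KK^{-1}\pp=\si(\oc\varepsilon\otimes e)=\cd\big(\RR(\oc\varepsilon)\otimes e\big)=\pp\RR. \]
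Then (\ref{peq}) gives $\JJ\RR=\delta\pp\JJ\RR=\delta\KK\pp\RR=\delta\pp=1$.
\end{proof}

\section{A Separating Example}

The axioms \ax{s.1} to \ax{s.3} and \ax{c.1} at an object $A$ were proved using only the structure on $\oc A$, its naturality with respect to $0:A\to A$, and the inverse of $\KK_A$. For the Poincar\'e condition we passed to $\oc\oc A$. Some such further input is unavoidable.

\begin{example}
Work in the opposite of the category of $\mathbb{Q}$-vector spaces, where comonoids are algebras, and take $A=\mathbb{Q}$. In place of $\oc A$ take the commutative algebra
\[ P=\mathbb{Q}[x]\oplus M,\qquad M=\mathbb{Q}[x,x^{-1}]/\mathbb{Q}[x], \]
in which $M$ has its usual $\mathbb{Q}[x]$-module structure and squares to zero. Let $\varepsilon$ pick out $x$, let $\dd$ be differentiation, and let $\oc0$ be the algebra map $(q,m)\mapsto(q(0),0)$. Then \ax{d.1}, \ax{d.2}, \ax{d.3} and \ax{d.5} hold at $A$, and $\Delta$, $e$, $\varepsilon$ and $\dd$ are natural with respect to $0$.

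The monomials $x^n$, $n\in\mathbb{Z}$, form a basis of $P$. The map $\KK$ fixes $1$ and multiplies $x^n$ by $n$ when $n\neq0$, so it is invertible. Every $1$-form is closed, since $\sigma_{A,A}=1$. However $x\cdot x^{-1}=0$ in $M$, so the nonzero form $x^{-1}\dd x$ has integral zero, and \ax{c.2} fails.
\end{example}

\section{Conclusion}

The passage from antiderivatives to calculus categories uses just three of the differential axioms: the Leibniz rule, the linear rule and the interchange rule. Of the comultiplication $\delta$, it uses only the two counit laws and the preservation of $\Delta$. Theorem \ref{main} and Corollary \ref{Jinv} therefore remain true if the chain rule is deleted from the definitions of differential category and calculus category, and their proofs do not use the coassociativity of $\delta$ either.

\end{document}
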